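# Dynamical Energy Analysis – sharp error bounds for polygonal built-up structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical Energy Analysis (DEA) computes high-frequency energy distributions by projecting a ray transfer operator onto a finite basis. We prove convergence rates for every structure of polygonal plates with a common wave speed, allowing ray splitting at the junctions and arbitrarily weak damping. For distributed sources and a Fourier basis of order $N$, the error is $O(N^{-1})$ in the subsystem energies and $O(N^{-1/2})$ in the ray density. For piecewise constant functions on phase space cells of size $h$, the energy error is $O(h^2)$, although the density is discontinuous. All three exponents are optimal. The cell basis thus squares the accuracy obtained from a given number of unknowns. It also converges at rate $O(h)$ for every interior point source.

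## I. Introduction

Statistical Energy Analysis (SEA) describes a vibrating structure by one energy per subsystem [1]. Ray tracing resolves the geometry, but has to follow many reflections when damping is weak. Tanner [2] connected the two by writing the ray flow as a boundary operator and expanding it in a Fourier basis. The constant mode gives SEA, and the complete basis gives ray tracing. He observed convergence for coupled polygonal plates and argued that the method, DEA, should be more efficient than ray tracing. No error estimate was proved.

DEA has since been implemented with polynomial and boundary element bases [3,4], on triangulated shells [5], and with direction preserving discretisations [6]. Its analysis has lagged behind. Slipantschuk *et al.* [7] proved algebraic convergence of the Fourier approximation in a disc, where the billiard map is a linear shear. They assume a source in a Sobolev space and a smooth weight, depending only on the angle, whose supremum is less than one. This excludes damping along the ray path.

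A piecewise constant basis gives Ulam's method [8], whose convergence is delicate even for chaotic maps [9,10]. Chappell *et al.* [11] have investigated it for triangular billiards, and theirs is the closest work on this basis. We know of no earlier proof of a rate for coupled plates, or of a second order estimate in the presence of jumps.

Polygons raise three difficulties. Flights near a corner are arbitrarily short, so a single step need not lose energy. Vertices cut the ray flow and make the density discontinuous. Ray splitting makes the number of discontinuities grow exponentially with the number of reflections.

The main observation of this paper is that the jumps largely cancel out of the energies. The energy error pairs the unresolved part of the density with the unresolved part of an adjoint solution. The former jumps on rays which *came from* a vertex, and the latter on rays which *will hit* one. Rays passing within distance $h$ of a vertex in both the past and the future occupy a phase space area of order $h^2$.

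We use three known ideas. These are duality for output errors [12], the interpretation of a positive scheme as a Markov chain (compare [13]), and the subexponential complexity of polygonal billiards, due to Katok [14] (see also [15]). The last has to be extended to split rays. We do so by a local multiplicity argument in the spirit of Buzzi [16].

Sec. II sets out the model and the results. Sec. III relates the error to the ray dynamics, and Sec. IV derives the rates. An example in Sec. V shows that they are optimal. The geometric lemmas are proved in two appendices.

## II. DEA revisited

### A. The ray model

The structure consists of finitely many convex polygonal plates with all angles less than $\pi$. Their sides are grouped into *junctions*. The sides in one junction have equal length and share an arclength coordinate $s$. An outer edge is a junction with one side. Any polygonal structure takes this form after triangulation, with fully transmitting junctions along the cuts.

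The wave speed is one in all plates. Plate $j$ has damping rate $\alpha_j$, and $\alpha=\min_j\alpha_j>0$. We write $D$ for the largest plate diameter.

A ray $x=(e,s,\theta)$ starts at an interior point $r(x)$ of the side $e$. Its direction $\xi(x)$ points into the plate and has tangential component $p=\sin\theta$. Phase space carries the measure $d\mu=ds\,dp$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$.

After a flight of length $L(x)$, the ray reaches a side $e'$ at $s'$ with tangential component $\sin\theta'$. We put
$$\phi(x)=(e',s',\theta'),\qquad \gamma(x)=\cos\theta' .$$
The billiard map $\phi$ preserves $\mu$. A ray which hits a vertex stops there. Otherwise it continues from a side $e''$ of the same junction with probability $w_{e'e''}(\theta')$, keeping $s'$ and $\theta'$. The coefficients are Lipschitz on $[-\pi/2,\pi/2]$, passive and reciprocal:
$$w_{ee'}\ge0,\qquad \sum_{e'}w_{ee'}\le1,\qquad w_{ee'}(\theta)=w_{e'e}(-\theta).$$
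The transmission law $\frac12\cos^2\theta$ used in [2] is an example.

Flight, scattering and time reversal act on functions by
$$Fb(x)=e^{-\alpha_jL(x)}b(\phi x),\qquad Sb(e,s,\theta)=\sum_{e'}w_{ee'}(\theta)\,b(e',s,\theta),\qquad Rb(x)=b(Rx),$$
where $R(e,s,\theta)=(e,s,-\theta)$. Reversibility and reciprocity give $F^*=RFR$ and $S^*=RSR$. Thus $F$ and $S$ are contractions on $L^\infty$ and $L^1$, and hence on $L^2$. The DEA boundary operator $T$ and its adjoint $U$ are
$$U=FS,\qquad T=U^*=RSFR. \tag{1}$$

Let $\chi$ be Lipschitz on each plate, with jumps allowed between plates. Define
$$g_\chi(x)=\int_0^{L(x)}e^{-\alpha_jt}\chi\big(r(x)+t\xi(x)\big)\,dt,\qquad v_\chi=\sum_{n\ge0}U^ng_\chi .$$

A *point source* at an interior point $r_0$ emits unit power per unit angle. If its ray with direction $\vartheta$ reaches the boundary after a distance $t(\vartheta)$ in the state $x(\vartheta)$, the initial boundary density is the measure
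$$\langle\rho_0,b\rangle=\int_0^{2\pi}e^{-\alpha_jt(\vartheta)}\,Sb(x(\vartheta))\,d\vartheta. \tag{2}$$
A *distributed source* is a superposition of these with a weight $\kappa(r_0)$ which is Lipschitz on each plate. Since $d^2r_0\,d\vartheta=dt\,d\mu$, it has $\rho_0=RSg_\kappa$.

The stationary density is $\rho=\sum_nT^n\rho_0$. For a distributed source, Eq. (1) gives
$$\rho=RSv_\kappa. \tag{3}$$
The quantity to be computed is the reverberant energy weighted by $\chi$,
$$E=\langle\rho,g\rangle=\langle\rho_0,v\rangle,\qquad g=g_\chi,\quad v=v_\chi .$$
Taking for $\chi$ the indicator of a plate gives a subsystem energy. The direct field is explicit and is left out.

### B. Finite bases and the main results

Let $P$ be the orthogonal projection onto a finite dimensional space, and let $Q=1-P$. The DEA approximation is
$$\rho_P=P\rho_0+PT\rho_P,\qquad E_P=\langle\rho_P,g\rangle .$$
Equivalently, $E_P=\langle\rho_0,v_P\rangle$ with $v_P=Pg+PUv_P$. This second form also defines $E_P$ for point sources. We consider two bases.

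* **Cell basis.** Each rectangle $e\times(-\pi/2,\pi/2)$ is partitioned into cells of positive measure, within which $s$ and $\theta$ vary by at most $h$. The operator $P$ takes the $\mu$-average over each cell. We write $E_h$ for $E_P$.
* **Fourier basis** [2]. On a plate of perimeter $L_j$, with $s$ running around its boundary, the basis functions are $e^{2\pi i(n_1s/L_j+n_2p/2)}$ with $|n_1|,|n_2|\le N$. We write $\rho_N$ and $E_N$.

Constants $C$ may depend on the geometry, on $w$, $\kappa$ and $\chi$, and on an upper bound for the $\alpha_j$. Constants $C_\alpha$ may also depend on $\alpha$. Neither depends on the discretisation.

**Theorem 1 (cell basis).** *There is $h_0>0$, depending only on the geometry, such that the following holds for all $\alpha>0$ and $h\le h_0$.*

*(a) For a distributed source,*
$$|E-E_h|\le C_\alpha h^2\qquad\text{and}\qquad |E-E_h|\le C\alpha^{-4}h .$$

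*(b) For a point source at distance $d_0>0$ from the boundary of its plate,*
$$|E-E_h|\le C_\alpha(1+|\log d_0|)\,h .$$

**Theorem 2 (Fourier basis).** *For all $\alpha>0$ and $N\ge1$ the DEA equations are uniquely solvable. For a distributed source,*
$$|E-E_N|\le C_\alpha N^{-1},\qquad \|\rho-\rho_N\|\le C_\alpha N^{-1/2}.$$
*For point sources, the root mean square of $E-E_N$ over the source position is at most $C_\alpha N^{-1/2}$.*

**Theorem 3 (optimality).** *There are a structure, smooth $\kappa$ and $\chi$, and uniform product grids for which*
$$|E-E_h|\ge c_1h^2,\qquad |E-E_N|\ge c_1N^{-1},\qquad \|\rho-\rho_N\|\ge c_1N^{-1/2}$$
*with $c_1>0$, for all small $h$ and large $N$.*

No ergodicity, weak coupling or rationality of the angles is assumed. With $\mathcal N$ unknowns, the worst case energy error for a distributed source is of order $\mathcal N^{-1/2}$ in the Fourier basis and $\mathcal N^{-1}$ in the cell basis.

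## III. The energy error – from the residual to the ray dynamics

### A. A bound valid for any basis

The first step is a Céa-type argument which uses only passivity.

**Lemma 1.** *Suppose that $\|T\|\le1$, that $1-T$ is invertible, and that $\rho_0\in L^2$. Then $\rho_P$ exists and is unique. With $a=\rho_0+T\rho_P$,*
$$E-E_P=\langle Qa,Qv\rangle, \tag{4}$$
$$|E-E_P|\le2\|Q\rho\|\,\|Qv\|,\qquad \|\rho-\rho_P\|\le2\|(1-T)^{-1}\|\,\|Q\rho\|. \tag{5}$$

*Proof.* Since $\|Tb\|\le\|b\|$, we have
$$\|(1-T)b\|^2\le2\,\mathrm{Re}\langle(1-T)b,b\rangle .$$
If $b=Pb$ and $P(1-T)b=0$, this forces $b=0$. The finite system is therefore uniquely solvable.

Put $u=\rho-\rho_P$. As $\rho_P=Pa$, we have $(1-T)u=Qa$ and $Qu=Q\rho$. Hence
$$\|Qa\|^2\le2\,\mathrm{Re}\langle Qa,u\rangle=2\,\mathrm{Re}\langle Qa,Q\rho\rangle,$$
so $\|Qa\|\le2\|Q\rho\|$. Finally, $E-E_P=\langle u,(1-U)v\rangle=\langle Qa,v\rangle$. Eqs. (4) and (5) follow. ∎

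A jump contributes order $h^{1/2}$ to $\|Q\rho\|$ or $\|Qv\|$, so Eq. (5) cannot in general give more than first order. Second order requires a pointwise analysis of Eq. (4).

### B. Displaced rays

An *$h$-displacement* is a Markov kernel $K$ which keeps a ray on its side and changes $s$ and $\theta$ by at most $h$. Examples are the identity, the cell average $P$, and $RPR$. Let
$$\hat U=FSK\quad\text{or}\quad \hat U=FKS,\qquad \hat v_\chi=\sum_{n\ge0}\hat U^ng_\chi .$$

**Lemma 2.** *There are $m\in\mathbb N$ and $\ell,h_0>0$, depending only on the geometry, with the following property. Consider any path of flights and scatterings with a displacement of size at most $h_0$ at each junction. Among any $m$ consecutive flights, one has length at least $\ell$.*

The proof is in App. A. Put $q=e^{-\alpha\ell/m}<1$. For $h\le h_0$ it follows that
$$\|\hat U^n\|_{L^\infty\to L^\infty}\le Cq^n,\qquad |\hat v_\chi|\le C/\alpha. \tag{6}$$
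Since $T^n=RSU^{n-1}FR$, the operator $U^n$ also has norm at most $Cq^n$ on $L^1$ and $L^2$. In particular Lemma 1 applies.

For a ray $x$ leaving $e$, let $\sigma_x$ be the signed distance from its line. Let $\mathcal V(x)$ be the set of vertices of its plate which are not ends of $e$. The sensitivity of one flight to a displacement $\delta$ is measured by
$$\Lambda_\delta(x)=\begin{cases}1&\text{if }|\sigma_x(V)|\le\delta\text{ for some }V\in\mathcal V(x),\\ \min\{1,\delta/\gamma(x)\}&\text{otherwise.}\end{cases}$$
Lines within $\delta$ of a vertex have measure $O(\delta)$, and $\int d\mu/\gamma<\infty$. Hence $\|\Lambda_\delta\|_{L^1}\le C\delta$.

**Lemma 3.** *Let $x$ and $y$ lie on the same side and differ by at most $h\le h_0$ in $s$ and $\theta$. Then*
$$|\hat v_\chi(y)-v_\chi(x)|\le\Omega_h(x):=\frac C\alpha\sum_{k\ge0}U^k\Lambda_{\delta_k}(x),\qquad \delta_k=C_0(k+1)^2h, \tag{7}$$
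*where $C_0$ depends only on $D$. If $K$ is the identity, this holds for every $h>0$.*

This too is proved in App. A. The bound $\Omega_h$ involves only the exact dynamics. Summing over $k$ gives
$$\|\Omega_h\|_{L^1}\le C\alpha^{-4}h. \tag{8}$$

## IV. Counting corridors – from first to second order

### A. Corridors

A *corridor* $\Gamma$ of length $|\Gamma|=n$ lists the entry and exit sides of $n$ consecutive flights. Each exit side belongs to the same junction as the next entry side. We unfold the corridor by placing each plate across the junction from the previous one, so that exact ray paths become straight lines.

Let $B(\Gamma)$ be the set of initial rays whose lines cross the interiors of the listed sides in order. For $x\in B(\Gamma)$, let $x_*$ be the ray of the last flight. Let $W_\Gamma(x)$ be the product of the $n-1$ scattering coefficients, which depends only on the direction of the line. Define
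$$Z_n=\sum_{|\Gamma|=n}\ \sup_{B(\Gamma)}W_\Gamma ,$$
where an empty supremum is zero.

**Lemma 4.** $\limsup_{n\to\infty}n^{-1}\log Z_n\le0$.

The corridors themselves may be exponentially many, and the weights are essential. The proof is in App. B. It follows that, for every $\alpha>0$,
$$\mathcal Z(\alpha)=\sum_{n\ge0}(n+1)^5q^n(Z_{n+1}+Z_{n+2})<\infty .$$

By Lemma 2, every $b\ge0$ satisfies
$$U^nb(x)\le Cq^n\sum_{|\Gamma|=n+1}\mathbf 1_{B(\Gamma)}(x)\,W_\Gamma(x)\,b(x_*). \tag{9}$$
The same bound holds for $SU^nb(\phi x)$, with $|\Gamma|=n+2$. We ignore rays that meet a vertex. They form a $\mu$-null set, and only countably many of them pass through any given interior point.

**Lemma 5.** *Write $\gamma_0=\cos\theta$ for the initial ray $x$. The following bounds hold uniformly in $\Gamma$ and in $\delta,\delta'>0$.*

*(a) If $|\Gamma|\ge2$, then $\displaystyle\int_{B(\Gamma)}\Lambda_{\delta'}(R\phi x)\,\Lambda_\delta(x_*)\,d\mu\le C\delta\delta'$.*

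*(b) For every $\Gamma$, $\displaystyle\int_{B(\Gamma)}\Lambda_{\delta/\gamma_0}(x_*)\,d\mu\le C\delta$.*

*(c) Let $|\Gamma|\ge2$, and let $r_0$ lie in the first plate at distance $d_0$ from its boundary. The integral of $\Lambda_\delta(x_*)$ over the directions of those lines of $B(\Gamma)$ which pass through $r_0$ is at most $C(1+|\log d_0|)\delta$.*

*Proof.* There is $c>0$ such that every $V\in\mathcal V(x)$ lies at height at least $2c$ above the line containing the side $e$. Resolving $V-r(x)$ along and across the ray gives
$$|\sigma_x(V)|\le c\ \Longrightarrow\ \xi(x)\cdot(V-r(x))\ge c. \tag{10}$$
Thus a narrowly missed vertex lies a definite distance ahead. Also,
$$\Lambda_\delta(x)\le\frac{C\delta}{\gamma(x)}+\sum_{V\in\mathcal V(x)}\mathbf 1\{|\sigma_x(V)|\le\min(\delta,c)\}. \tag{11}$$
We call these the *grazing term* and the *vertex terms*.

Let a line of direction $\vartheta$ enter the corridor at $r$ and leave it at $z$. Put $\gamma=\gamma(x_*)$, and let $ds$ and $dz$ denote arclength on the first and last sides. Then
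$$d\mu=\gamma_0\,ds\,d\vartheta=\gamma\,dz\,d\vartheta=\frac{\gamma_0\gamma}{|z-r|}\,ds\,dz .$$
We claim that
$$\int_{B(\Gamma)}\frac{d\mu}{\gamma_0\gamma}\le C. \tag{12}$$
If $|\Gamma|\ge m$, then $|z-r|\ge\ell$ and the claim is immediate. There are finitely many shorter corridors. For each with $B(\Gamma)\neq\emptyset$, the first and last sides are not collinear, so $\iint ds\,dz/|z-r|$ is finite.

(a) The ray $R\phi x$ is the first flight reversed, and $\gamma(R\phi x)=\gamma_0$. Apply Eq. (11) to both factors. The product of the grazing terms is bounded by Eq. (12).

Next take a vertex $V$ of the last plate with the grazing term of the first. For fixed $r$, Eq. (10) confines $\vartheta$ to an interval of length $2\delta/c$. Since $d\mu/\gamma_0=ds\,d\vartheta$, the contribution is $O(\delta\delta')$. The opposite mixed term is treated by fixing $z$.

Finally take vertices $V'$ and $V$ of the first and last plates. Applying Eq. (10) in both time directions gives $\xi\cdot(V-V')\ge2c$. On the lines satisfying this inequality, $(\sigma(V'),\sigma(V))$ is an injective coordinate system. Its Jacobian with respect to $\mu$ is $\xi\cdot(V-V')$. The lines with $|\sigma(V')|\le\delta'$ and $|\sigma(V)|\le\delta$ therefore have measure at most $2\delta\delta'/c$.

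(b) The grazing term is again bounded by Eq. (12). Rays with $\gamma_0\le\sqrt\delta$ have measure $O(\delta)$. For the remaining rays, fix $r$ and let $\theta_V$ be the angle of $V-r$ to the normal. A vertex term requires $|\theta-\theta_V|\le\delta/(c\gamma_0)\le\gamma_0/c$. Hence
$$|\sin\theta-\sin\theta_V|\le|\theta-\theta_V|\,(\gamma_0+|\theta-\theta_V|)\le C\delta,$$
which confines $p$ to an interval of length $O(\delta)$.

(c) By Eq. (10), each vertex term contributes at most $2\delta/c$. For the grazing term, use $d\vartheta/\gamma=dz/|z-r_0|$ and $|z-r_0|\ge d_0$. ∎

### B. The cell basis

*Proof of Theorem 1.* We have $v_P=P\sum_n(UP)^ng$. Apply Lemma 3 with $\hat U=FSP$ and with $\hat U=U$, and average over $y$ in the cell of $x$. This gives, pointwise,
$$|v-v_P|\le\Omega_h,\qquad |Qv|\le\Omega_h. \tag{13}$$
Recall that $E-E_h=\langle\rho_0,v-v_P\rangle$. For a distributed source $\rho_0$ is bounded, so Eq. (8) gives $|E-E_h|\le C\alpha^{-4}h$. For a point source, Eqs. (2), (9) and Lemma 5(c) give
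$$|E-E_h|\le C\alpha^{-1}(1+|\log d_0|)\sum_k\delta_kq^kZ_{k+2}\le C\alpha^{-1}\mathcal Z(\alpha)(1+|\log d_0|)\,h .$$
This proves (b).

For the second order bound we use Eq. (4). Since $a=\sum_n(TP)^nRSg_\kappa$, Eq. (1) yields
$$a=RS\hat v_\kappa\qquad\text{with}\qquad \hat U=F(RPR)S .$$
Compare this with Eq. (3). For $y$ in the cell of $x$, Lemma 3, Eq. (6) and the Lipschitz continuity of $w$ give
$$|a(y)-\rho(x)|\le Ch/\alpha+RS\Omega_h(x).$$
Therefore $|Qa|\le2(Ch/\alpha+RS\Omega_h)$. With Eqs. (8) and (13), this gives
$$|E-E_h|\le C\alpha^{-5}h^2+2\langle RS\Omega_h,\Omega_h\rangle. \tag{14}$$

The last term couples the past and the future of one ray. By Eq. (1), $T^kRSU^j=RSU^{j+k}$, so
$$\langle RSU^j\Lambda_{\delta_j},U^k\Lambda_{\delta_k}\rangle=\langle RSU^{j+k}\Lambda_{\delta_j},\Lambda_{\delta_k}\rangle=\int\Lambda_{\delta_k}(R\phi x)\;SU^{j+k}\Lambda_{\delta_j}(\phi x)\,d\mu(x).$$
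By Eq. (9) and Lemma 5(a), this is at most $Cq^{j+k}Z_{j+k+2}\,\delta_j\delta_k$. Summing over $j$ and $k$ in Eq. (14), we obtain
$$|E-E_h|\le C\big(\alpha^{-5}+\alpha^{-2}\mathcal Z(\alpha)\big)\,h^2. \tag{15}$$
∎

For a single convex plate whose angles are rational multiples of $\pi$, the number of billiard words of length $n$ is $O(n^3)$ [17]. Eq. (15) then reads $|E-E_h|\le C\alpha^{-11}h^2$.

### C. The Fourier basis

*Proof of Theorem 2.* Shift $s$ and $p$ by at most $t\le1$. The rays with $\gamma_0\le4\sqrt t$, and those shifted past an end of their side, have total measure $O(t)$. For all others, $\theta$ changes by at most $2t/\gamma_0$. Apply Lemma 3 with $K$ the identity and $h=2t/\gamma_0$, followed by Eq. (9) and Lemma 5(b). Since $v$ is bounded, we find
$$\int|v(s+t_1,p+t_2)-v(s,p)|\,ds\,dp\le C_\alpha t\qquad(|t_1|,|t_2|\le t), \tag{16}$$
where $v$ is extended periodically on each plate. The coefficients $w$ have bounded variation in $p$. By Eq. (3), the same estimate therefore holds for $\rho$ when the source is distributed.

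By boundedness, Eq. (16) also holds with the integrand squared. Now use Parseval's identity. For $|n_1|>N$, the mean of $|e^{2\pi in_1t_1/L_j}-1|^2$ over $0\le t_1\le L_j/N$ is at least one, and likewise for $n_2$. Hence
$$\|Qv\|^2+\|Q\rho\|^2\le C_\alpha/N. \tag{17}$$
Lemma 1 gives the assertions for distributed sources.

Applied to $U$ in place of $T$, Lemma 1 also gives $\|v-v_P\|^2\le C_\alpha/N$. By Eq. (2), the Cauchy–Schwarz inequality and $d^2r_0\,d\vartheta=dt\,d\mu$,
$$\int|E-E_N|^2\,d^2r_0\le2\pi D\,\|S(v-v_P)\|^2\le C_\alpha/N .$$
∎

In Theorem 2, cutting the plates into convex pieces is needed only for the proof. Transparent cuts do not change $v$ or $\rho$ on the original boundaries, so Eq. (17) holds for Fourier expansions on those boundaries too. The theorem thus covers the two-plate configurations of [2] as they stand.

### D. Computational effort

Take product grids with both spacings comparable to $h$. There are $O(h^{-2})$ unknowns, and we claim that there are only $O(h^{-2})$ nonzero matrix entries.

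Fix an entry side, an exit side and one of the $O(h^{-1})$ angular intervals. The arrival angles meet $O(1)$ intervals. If $\xi_0$ is one of the directions that occur, the end points of the flights satisfy $|\xi_0^\perp\cdot(z-r)|\le Dh$.

The coefficients of $s$ and $s'$ in this inequality have moduli $\gamma_0$ and $\gamma$. At least one is bounded away from zero: either the sides are not parallel, or the ray has to cross the gap between them. The inequality therefore defines a strip of width $O(h)$, which meets $O(h^{-1})$ grid squares. This proves the claim.

By Eq. (6), the Neumann series for $v_P$ converges geometrically, uniformly in $h$. For fixed damping and a distributed source, accuracy $\tau$ thus costs
$$O(\tau^{-1}\log\tau^{-1})$$
operations once the matrix is assembled. Independent random sampling of rays needs order $\tau^{-2}$ rays. This establishes, for the solution stage, the advantage over ray tracing anticipated in [2].

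## V. An example: a square plate with one reflecting side

### A. Set-up

Take the unit square with damping $\alpha$. Its bottom side reflects a fraction $\varepsilon\in(0,\frac12]$ of the energy, and the other sides absorb everything. Let $\kappa=\chi\ge0$ be a nonzero smooth radial function supported in a small disc about the centre. The coordinate $s$ runs anticlockwise, with $0<s<1$ on the bottom.

The function $g$ is smooth on each side and vanishes near $p=\pm1$. A ray leaving the bottom never returns to it. Hence
$$\rho=\rho_0=\varepsilon b_1,\qquad v=g+\varepsilon b_2 .$$
Here $b_1$ equals $Rg$ on the bottom and zero elsewhere. The function $b_2$ is independent of $\varepsilon$ and vanishes on the bottom.

### B. Proof of Theorem 3

**Cell basis.** Cell averaging preserves sides, so $a=\rho_0$. Eq. (4) becomes $E-E_h=\varepsilon\langle Qb_1,Qg\rangle$. On a uniform product grid, Taylor expansion gives
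$$E-E_h=\frac{\varepsilon}{12}\big(\Delta s^2\,I_s+\Delta\theta^2\,I_\theta\big)+o(h^2),$$
where $I_s=\langle\partial_sb_1,\partial_sg\rangle$ and $I_\theta=\langle\partial_\theta b_1,\partial_\theta g\rangle$ are integrals over the bottom.

On the bottom, $\partial_sg_\chi=g_{\partial_1\chi}$. Let $\bar r'$ be the mirror image of $r'$ in the bottom side, and put $G(z)=e^{-\alpha|z|}/|z|$. The image source formula gives
$$I_s=\iint\partial_1\chi(r)\,\partial_1\chi(r')\,G(r-\bar r')\,d^2r\,d^2r'=-\iint\chi(r)\chi(r')\,\partial_1^2G(r-\bar r')\,d^2r\,d^2r' .$$
Since $\partial_1^2G(0,1)<0$, we have $I_s>0$ when the disc is small. Keeping $\Delta\theta/\Delta s$ near a small fixed value gives $E-E_h\ge c_1h^2$.

**Fourier basis.** Here $\|T\|\le\varepsilon$. With $u=\rho-\rho_N$, the proof of Lemma 1 shows that
$$E-E_N=\langle Q\rho,Qv\rangle-\langle Tu,Qv\rangle,\qquad \|u\|\le4\|Q\rho\| .$$
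By Eq. (17), the projections $Qb_1$, $Qb_2$ and $Qg$ all have norm $O(N^{-1/2})$. Thus, uniformly in $\varepsilon$,
$$E-E_N=\varepsilon\langle Qb_1,Qg\rangle+O(\varepsilon^2/N). \tag{18}$$

Both $b_1$ and $g$ are smooth and periodic in $p$. They are piecewise smooth in $s$, with jumps $[\,\cdot\,]_j$ at the corners $s=j$. For any such function $b$, the $n$th Fourier coefficient in $s$ is
$$\frac1{2\pi in}\sum_{j=0}^3[b]_j\,e^{-i\pi nj/2}+O(n^{-2}).$$
In the sum over $|n|>N$, products from different corners oscillate and contribute $O(N^{-2})$. For two such functions we therefore have
$$\langle Qb,Qb'\rangle=\frac2{\pi^2N}\sum_j\int[b]_j\,[b']_j\,dp+O(N^{-2}). \tag{19}$$

At the corner $s=0$, rays meeting the disc have $p>0$ on the bottom and $p<0$ on the left side. Symmetry about the diagonal gives $g(0^-,p)=g(0^+,-p)$. It follows that
$$[b_1]_0\,[g]_0=-g(0^+,-p)^2 .$$
The corner $s=1$ gives the same integral, and $b_1$ has no other jumps. The leading coefficient of $\langle Qb_1,Qg\rangle$ is thus strictly negative.

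For small fixed $\varepsilon$, Eq. (18) now gives $|E-E_N|\ge c_1/N$. Finally, Eq. (19) with $b=b'=b_1$ gives $\|\rho-\rho_N\|\ge\|Q\rho\|\ge c_1N^{-1/2}$. ∎

## VI. Conclusions

DEA converges on polygonal built-up structures for every positive damping, and the rate depends on the basis. For distributed sources, the Fourier basis gives first order energies. Piecewise constant cells give second order energies, because the discontinuities created in the past and in the future of a ray overlap only on a set of area $O(h^2)$. Neither order can be improved in general.

The results bound the discretisation error of the ray model, and do not address the accuracy of that model for the wave equation. The rates assume two dimensions and a common wave speed, although Lemma 1 needs neither. For general structures, the constant in Eq. (15) is finite but is not shown to be polynomial in $1/\alpha$. We do not claim that the point source rates are optimal, and the operation count excludes the assembly of the matrix.

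## Appendix A: Displaced rays

*Proof of Lemma 2.* Let $\beta$ be the smallest interior angle. For small $\ell$, a flight shorter than $\ell$ joins two adjacent sides, and both its ends lie within $O(\ell)$ of their common vertex. Choose $\ell$ and $h_0\le\beta/2$ small compared with all side lengths. A run of short flights then arrives at, and departs from, the same end of each junction it meets.

Let $\psi\in(0,\pi)$ be the angle between the ray and the direction along the current side towards that end. By the exterior angle theorem, each short flight increases $\psi$ by the angle at the vertex. Scattering leaves $\psi$ unchanged, and a displacement reduces it by at most $\beta/2$. A run of $m=\lceil2\pi/\beta\rceil+1$ short flights is therefore impossible. ∎

*Proof of Lemma 3.* Regard $U$ and $\hat U$ as the kernels of Markov chains $x_k$ and $y_k$, started at $x$ and $y$. Damping and absorption kill the chains. Then $v_\chi(x)$ and $\hat v_\chi(y)$ are the expected sums of $g_\chi$ over their lifetimes.

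Call the chains *paired* at step $k$ if both are alive and have used the same sides so far. While they are paired, unfold them into the same plane. Let $\sigma$ be the signed distance from the line of the exact path, and $\sigma_k$ that from the line of $y_k$. The two directions differ by at most $(k+1)h$. Hence
$$|\sigma(r(y_0))|\le h,\qquad |\sigma(r(y_{k+1}))|\le|\sigma(r(y_k))|+D(k+1)h+h .$$
The function $\sigma-\sigma_k$ is affine, with gradient at most $(k+1)h$. For a suitable $C_0\ge1$ it follows that
$$|\sigma-\sigma_k|\le\delta_k\quad\text{on the plate of step }k. \tag{A1}$$

Suppose that no vertex in $\mathcal V(x_k)$ has $|\sigma|\le\delta_k$. By Eq. (A1), each such vertex lies on the same side of both lines. So do the two ends of the entry side, since both rays enter through its interior. The rays therefore leave through the same side.

Whenever the exit sides agree, Eq. (A1) shows that the exit points differ by at most $\delta_k/\gamma(x_k)$. The starting points thus differ by at most $h+\delta_{k-1}/\gamma(x_{k-1})$, or by at most $h$ if $k=0$.

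Both $g_\chi$ and the damping factor are Lipschitz functions of the two end points of a flight. The scattering coefficients of the two chains differ by $O((k+1)h)$. Put
$$\lambda_k=\Lambda_{\delta_k}(x_k)+\Lambda_{\delta_{k-1}}(x_{k-1}),$$
omitting the second term for $k=0$. Then $|g_\chi(x_k)-g_\chi(y_k)|\le C\lambda_k$. The laws of the next outcome, which is either death or the next entry side, differ by at most $C\lambda_k$ in total variation. If a vertex does have $|\sigma|\le\delta_k$, both bounds are trivial because $\lambda_k\ge1$.

Couple the outcomes maximally at each step. The conditional probability that they disagree at step $k$ is at most $C\lambda_k$. After a disagreement, each remaining expected sum is bounded by $C/\alpha$, by Eq. (6). Therefore
$$|\hat v_\chi(y)-v_\chi(x)|\le\frac C\alpha\sum_k\mathbb E\big[\mathbf 1\{x_k\text{ alive}\}\,\lambda_k\big]\le\frac{2C}\alpha\sum_kU^k\Lambda_{\delta_k}(x).$$
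The restriction $h\le h_0$ entered only through Eq. (6), and is not needed when $K$ is the identity. ∎

## Appendix B: Growth of the corridor count

Call a set $Y$ of rays leaving a side $e$ *$\eta$-narrow* if their directions differ by at most $\eta$, and their signed distance functions differ by at most $\eta$ on the plate of $e$.

**Local bound.** *There is a constant $A$ such that, for each $k\ge1$, some $\eta>0$ satisfies*
$$\sum_{|\Gamma|=k+1}\ \sup_{Y\cap B(\Gamma)}W_\Gamma\le A(k+1) \tag{B1}$$
*for all $\eta$-narrow sets $Y$.*

The oriented lines meeting the closed side $e$ form a compact set. By the Lebesgue number lemma, it suffices to prove Eq. (B1) when the lines of $Y$ lie in a small neighbourhood of a fixed line $\mathcal L$.

Unfold all corridors of length $k+1$ starting from $e$. They have finitely many vertices. Shrink the neighbourhood so that each vertex off $\mathcal L$ lies on the same side of all its lines. The weight $W_\Gamma$ is a continuous function of the tangential components at the junctions, and so is defined for every direction. After shrinking further, we may replace each supremum by $W_\Gamma(\mathcal L)$, with total error at most one.

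It remains to deal with the vertices on $\mathcal L$. Cover the part of $\mathcal L$ which contains them by $O(k+1)$ consecutive segments $I$ of unit length. The signed distance from any line is affine along $\mathcal L$, so it changes sign at most once. Every line of $Y$ therefore belongs to one of $O(k+1)$ classes. A class is specified by a segment $I$, a weak sign for the vertices before $I$, and a weak sign for those after $I$.

Fix a class, and consider the corridors realised by its lines. A line realising a corridor contains none of that corridor's vertices. The class thus prescribes the side on which each of these vertices lies, except for those in $I$. It consequently prescribes the exit side of every unfolded plate which does not meet $I$.

The flights in plates which do meet $I$ lie on a segment of length at most $1+2D$. By Lemma 2, a realised corridor has at most
$$m_1=m\big(\lfloor(1+2D)/\ell\rfloor+1\big)$$
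such flights. This number is independent of $k$.

Now generate a corridor at random. At each junction, use the scattering probabilities for the direction of $\mathcal L$. In a plate not meeting $I$, take the prescribed exit, and stop if there is none. In any other plate, choose the exit uniformly.

Let $J$ be the largest number of sides of a plate. Each corridor realised in the class is generated with probability at least $J^{-m_1}W_\Gamma(\mathcal L)$. The weights of these corridors therefore sum to at most $J^{m_1}$. Summing over the classes proves Eq. (B1).

*Proof of Lemma 4.* Fix $k$ and the corresponding $\eta$, and let $n=jk+1$. Partition phase space into $O(n\eta^{-2})$ boxes. In each box, let the starting points differ by at most $\eta/2$ and the directions by at most $\min\{\eta,\eta/(2nD)\}$. Rays from one box which follow a common corridor remain $\eta$-narrow for $n$ flights.

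A corridor of length $n$ consists of $j$ blocks of length $k+1$, with consecutive blocks sharing one flight. Its weight is the product of the weights of the blocks. Applying Eq. (B1) to each block in turn gives
$$Z_{jk+1}\le Cn\,\eta^{-2}\,\big(A(k+1)\big)^j .$$
Moreover $Z_{n+1}\le CZ_n$, since a corridor has a bounded number of extensions by one flight. Hence
$$\limsup_{n\to\infty}\frac{\log Z_n}{n}\le\frac{\log\big(A(k+1)\big)}{k}.$$
Letting $k\to\infty$ completes the proof. ∎

## References

1. Lyon R H and DeJong R G 1995 *Theory and Application of Statistical Energy Analysis*, 2nd edn (Butterworth-Heinemann, Boston)
2. Tanner G 2009 *J. Sound Vib.* **320** 1023; arXiv:0803.1791
3. Chappell D J, Giani S and Tanner G 2011 *J. Acoust. Soc. Am.* **130** 1420
4. Chappell D J, Tanner G and Giani S 2012 *J. Comput. Phys.* **231** 6181
5. Chappell D J, Tanner G, Löchel D and Søndergaard N 2013 *Proc. R. Soc. A* **469** 20130153
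6. Chappell D J, Crofts J J, Richter M and Tanner G 2021 *A direction preserving discretization for computing phase-space densities*, arXiv:2106.14506
7. Slipantschuk J, Richter M, Chappell D J, Tanner G, Just W and Bandtlow O F 2020 *Nonlinearity* **33** 5773
8. Ulam S M 1960 *A Collection of Mathematical Problems* (Interscience, New York)
9. Bose C and Murray R 2001 *Discrete Contin. Dyn. Syst.* **7** 219
10. Blank M, Keller G and Liverani C 2002 *Nonlinearity* **15** 1905
11. Chappell D J, Richter M, Tanner G, Bandtlow O F, Just W and Slipantschuk J 2023 *Ray-tracing the Ulam way*, in *Integral Methods in Science and Engineering* (Birkhäuser, Cham)
12. Babuška I and Miller A 1984 *Int. J. Numer. Methods Eng.* **20** 1085
13. Delarue F and Lagoutière F 2011 *Arch. Ration. Mech. Anal.* **199** 229
14. Katok A 1987 *Commun. Math. Phys.* **111** 151
15. Gutkin E and Haydn N 1997 *Ergodic Theory Dynam. Systems* **17** 849
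16. Buzzi J 2001 *Ergodic Theory Dynam. Systems* **21** 1371
17. Cassaigne J, Hubert P and Troubetzkoy S 2002 *Ann. Inst. Fourier* **52** 835
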